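\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathcal R}

\title{Finite simple Bol loops without Sylow $2$-subloops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finite Moufang loops and finite Bruck loops are known to have Sylow
$2$-subloops. We show that this does not extend to finite Bol loops, not even
up to isotopy. The counterexamples form a new class of simple Bol loops, whose
smallest member has order $2^{10}3^9$. On the other hand, every finite Bol loop
which is isomorphic to all its loop isotopes has a Sylow $2$-subloop.
\end{abstract}

\section{Preliminaries}

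All groups and loops in this paper are finite, maps are composed from right to
left, and $n_p$ denotes the largest power of the prime $p$ dividing $n$. A loop
$Q$ is a \emph{(left) Bol loop} if its left translations $L_a:y\mapsto ay$
satisfy $L_aL_bL_a=L_{a(ba)}$. In such a loop $L_a^{-1}=L_{a^{-1}}$. The two
classical subclasses are the \emph{Moufang loops}, whose opposite loop is again
a Bol loop, and the \emph{Bruck loops}, in which $(ab)^{-1}=a^{-1}b^{-1}$. A
nontrivial loop is \emph{simple} if each of its homomorphisms is injective or
constant. Our general reference is \cite{Pflugfelder}.

An \emph{isotopism} from $(Q,\cdot)$ to a loop $(Q',\circ)$ is a triple of
bijections with $\alpha(a)\circ\beta(b)=\gamma(ab)$. A loop isomorphic to each
of its loop isotopes is called a \emph{G-loop}. A \emph{subsquare} of order $k$
of $Q$ is a triple $(A,B,C)$ of $k$-element subsets with $AB=C$. A subloop $P$
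of an isotope yields the subsquare $(\alpha^{-1}P,\beta^{-1}P,\gamma^{-1}P)$.
Conversely, if $1\in A\cap B$, then $A=B=C$ is a subloop.

A \emph{Sylow $p$-subloop} of $Q$ is a subloop of order $|Q|_p$. G.~Glauberman
\cite{Gl1,Gl2} proved that Bruck loops and Moufang loops of odd order have
Sylow $p$-subloops for all $p$. For loops of even order this breaks down at odd
primes: the simple Moufang loop of order $120$ has no element of order $5$, and
there is a Bruck loop of order $96$ and exponent $2$ \cite{Nagy2,BS1}. The prime
$2$ behaves better. Every Moufang loop has a Sylow $2$-subloop by
A.~N.~Grishkov and A.~V.~Zavarnitsine \cite{GZ} and S.~M.~Gagola~III
\cite{Gagola}, and so does every Bruck loop by B.~Baumeister and A.~Stein
\cite{BS2}. This leaves the question whether all Bol loops have Sylow
$2$-subloops, which to our knowledge has remained open.

We answer it in the negative. By Theorem \ref{th:main}, for every $k$ there is a
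simple Bol loop in which the index of every $2$-subloop of every isotope is
divisible by $2^k$. For G-loops, and hence for the loops which G.~P.~Nagy
\cite{Nagy1} obtained from exact factorizations of groups, the answer is
positive (Proposition \ref{pr:gloop}). Neither proof uses the classification of
finite simple groups.

\section{Bol loops as systems of reflections}

It is well known that a Bol loop can be described by the Bol reflections of its
$3$-net, see \cite{FunkNagy} and, for exponent $2$, \cite{BS1}. We need a
version of this description with multiplicities.

Let a group $\Gamma$ act, not necessarily faithfully, on a set $\Omega$, and
assume that it preserves a partition of $\Omega$ into two nonempty \emph{sides}
$\Omega^+,\Omega^-$. Points on different sides are called \emph{opposite}. For
$\Sigma\subseteq\Gamma$ and opposite points $x,y$ we put
$\Sigma_{xy}=\{\sigma\in\Sigma\mid \sigma x=y\}$.

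\begin{definition}
The triple $\R=(\Gamma,\Omega,\Sigma)$ is a \emph{reflection system} of
\emph{index} $\lambda\geq1$ if
\begin{enumerate}
\item[(R1)] $\Sigma$ is a union of conjugacy classes of involutions of $\Gamma$,
all of which interchange the two sides;
\item[(R2)] $|\Sigma_{xy}|=\lambda$ for all opposite points $x,y$.
\end{enumerate}
The elements of $\Sigma$ are the \emph{reflections}, and $n=|\Omega^\pm|$ is the
\emph{order} of $\R$. We denote by $\mu(\R)$ the largest number of reflections
contained in a $2$-subgroup of $\Gamma$. If $\lambda=1$, we call $\R$
\emph{sharp} and write $\Sigma_{xy}=\{\sigma_{xy}\}$.
\end{definition}

We have $\Sigma_{xy}=\Sigma_{yx}$ and $g\Sigma_{xy}g^{-1}=\Sigma_{gx,gy}$. For
fixed $x$, the sets $\Sigma_{xy}$ partition $\Sigma$, so $|\Sigma|=n\lambda$.
The group $\langle\Sigma\rangle$ is transitive on $\Omega$. If $\sigma,\sigma'$
are reflections, then so are all the elements $(\sigma\sigma')^j\sigma$, because
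each of them is conjugate to $\sigma$ or $\sigma'$.

\begin{lemma}\label{lm:loop}
Let $\R$ be sharp. Choose $e\in\Omega^+$, $e'\in\Omega^-$ and put
$\tau=\sigma_{ee'}$. Then the operation $a\cdot b=\sigma_{ae'}\tau(b)$ makes
$\Omega^+$ a Bol loop with unit element $e$.
\end{lemma}
\begin{proof}
The map $a\mapsto\sigma_{ae'}$ is a bijection from $\Omega^+$ to $\Sigma$, and
$e\cdot a=a\cdot e=a$. Left translations are bijective. The equation $ab=c$ means
$\sigma_{ae'}=\sigma_{c,\tau b}$, so it has a unique solution $a$. Thus we have
a loop, whose left translations are induced by the set $\Sigma\tau$. Since
\[(\sigma\tau)(\sigma'\tau)(\sigma\tau)=(\sigma\tau\sigma'\tau\sigma)\tau
\in\Sigma\tau\qquad(\sigma,\sigma'\in\Sigma),\]
the product $L_aL_bL_a$ is a left translation. It maps $e$ to $a(ba)$.
\end{proof}

We call this \emph{a loop of} $\R$. Every Bol loop $Q$ is of this form. Indeed,
put $\Omega^\pm=Q\times\{\pm\}$ and let $\sigma_a$ interchange $(b,-)$ with
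$(ab,+)$ for all $b$. Then $\sigma_a\sigma_b\sigma_a=\sigma_{a(b^{-1}a)}$. Let
$\Gamma$ consist of all permutations of $\Omega$ which preserve the partition
and normalize $\Sigma=\{\sigma_a\mid a\in Q\}$. This gives a sharp system, the
\emph{full system} of $Q$, from which we recover $Q$ with $e=(1,+)$, $e'=(1,-)$.

\begin{lemma}\label{lm:subsq}
Let $Q$ be a loop of the sharp system $\R=(\Gamma,\Omega,\Sigma)$.
\begin{enumerate}
\item[(i)] If $Q$ has a subsquare of order $2^k$, then $2^k\leq\mu(\R)$.
\item[(ii)] If $\Sigma$ is a single conjugacy class of $\Gamma$, then $Q$ has a
subsquare of order $|Q|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(A,B,C)$ be the subsquare and put
$\Theta=\{\sigma_{ae'}\mid a\in A\}$. Each element of $\Theta$ interchanges
$\tau B$ with $C$. The $2^k$ images of a point of $\tau B$ under $\Theta$ are
distinct, so they fill $C$. Hence $\Theta$ consists of all reflections which map
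some point of $\tau B$ into $C$. In particular, $\Theta$ is closed under
conjugation in $H=\langle\Theta\rangle$.

Let $\sigma,\sigma'\in\Theta$ and $g=\sigma\sigma'$. If $g^j$ fixes $c\in C$,
then the reflections $g^j\sigma$ and $\sigma$ both map $\sigma c$ to $c$, whence
$g^j=1$. So $\langle g\rangle$ is semiregular on $C$, and
$\langle\sigma,\sigma'\rangle$ is a $2$-group. The Baer--Suzuki theorem
\cite[Theorem 3.8.2]{Gorenstein} states that a conjugacy class of a finite
group, any two elements of which generate a $p$-group, lies in a normal
$p$-subgroup. Therefore $\Theta\subseteq O_2(H)$, and
$2^k=|\Theta|\leq\mu(\R)$.

(ii) Take $\sigma\in\Sigma$ and a Sylow $2$-subgroup $P$ of $\Gamma$ containing
a Sylow $2$-subgroup of $C_\Gamma(\sigma)$. Then $\sigma\in P$, and the
$P$-conjugacy class $\Theta$ of $\sigma$ has size $|\Sigma|_2=|Q|_2$. As $\Gamma$
is transitive on $\Omega$, the group $P$ contains a Sylow $2$-subgroup of some
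point stabilizer, and so it has an orbit of size $|\Omega|_2=2|Q|_2$. Write this
orbit as $C\cup\tau B$ with $B,C\subseteq\Omega^+$. Its two parts are
interchanged by all elements of $\Theta$. With
$A=\{\rho e'\mid\rho\in\Theta\}$, the triple $(A,B,C)$ is the required
subsquare.
\end{proof}

\begin{proposition}\label{pr:gloop}
Every Bol G-loop has a Sylow $2$-subloop.
\end{proposition}
\begin{proof}
Let $Q$ be such a loop and $a,b\in Q$. The isotope
$x\circ y=(x/b)(a\backslash y)$ is a loop with unit element $ab$. If $\gamma$ is
an isomorphism from $Q$ to it, then $\alpha(x)=\gamma(x)/b$ and
$\beta(y)=a\backslash\gamma(y)$ define an isotopism $(\alpha,\beta,\gamma)$ from
$Q$ to itself with $\alpha(1)=a$ and $\beta(1)=b$. In the full system of $Q$,
the permutation acting as $\gamma$ on $\Omega^+$ and as $\beta$ on $\Omega^-$
conjugates each $\sigma_x$ to $\sigma_{\alpha(x)}$. Hence all reflections are
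conjugate, and Lemma \ref{lm:subsq}(ii) provides a subsquare $(A,B,C)$ of order
$|Q|_2$. Now take $a\in A$ and $b\in B$. The first two members of the subsquare
$(\alpha^{-1}A,\beta^{-1}B,\gamma^{-1}C)$ contain $1$, so $\gamma^{-1}C$ is a
subloop.
\end{proof}

\section{Construction of sharp systems using wreath products}

In this section we show that a reflection system of higher index can often be
covered by a sharp one, without increasing the ratio $\mu(\R)/|\Sigma|_2$.

\begin{definition}
A reflection system is \emph{odd} if $\sigma\sigma'$ has odd order whenever
$\sigma$ and $\sigma'$ lie in the same set $\Sigma_{xy}$.
\end{definition}

The next lemma is the familiar square root argument, cf.\ \cite{Gl1}.

\begin{lemma}\label{lm:mid}
In an odd system, for any $\alpha,\beta\in\Sigma_{xy}$ there is exactly one
$\sigma\in\Sigma_{xy}$ with $\sigma\alpha\sigma=\beta$.
\end{lemma}
\begin{proof}
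The element $g=\beta\alpha$ fixes $x$ and $y$. If its order is $2j-1$, then
$\sigma=g^j\alpha$ lies in $\Sigma_{xy}$ and
$\sigma\alpha\sigma=g^{2j}\alpha=\beta$. So $\sigma\mapsto\sigma\alpha\sigma$
maps the finite set $\Sigma_{xy}$ onto itself, and is therefore injective.
\end{proof}

For the rest of this section, $\R=(\Gamma,\Omega,\Sigma)$ is an odd system of
order $n$ and index $\lambda\geq3$. Put
$\Delta^\pm=\Omega^\pm\times\{1,\ldots,\lambda\}$ and
$\Delta=\Delta^+\cup\Delta^-$, and let $\Delta_x$ be the fibre of $\Delta$ over
$x\in\Omega$. We regard the wreath product $W=S_\lambda\wr_\Omega\Gamma$ as the
group of all pairs $w=(g,\pi)$, where $g\in\Gamma$ and $\pi$ is a permutation of
$\Delta$ with $\pi\Delta_x=\Delta_{gx}$ for all $x$. We write $\bar w=g$ and let
$w$ act on $\Delta$ as $\pi$. The kernel of $w\mapsto\bar w$ is the direct
product of two copies of $(S_\lambda)^n$, supported on $\Delta^+$ and $\Delta^-$,
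respectively. Let $N^+$ and $N^-$ be the subgroups of even permutations in these
two factors. Thus $|N^\pm|=(\lambda!)^n/2$.

\begin{definition}
A \emph{frame} over $x\in\Omega^\pm$ is a pair $(\xi,\varphi)$, where
$\xi\in\Delta_x$ and $\varphi:\Delta^\mp\to\Sigma$ is a bijection with
$\varphi(\Delta_y)=\Sigma_{xy}$ for all $y\in\Omega^\mp$.
\end{definition}

The set $F$ of frames has two sides, lying over those of $\Omega$. Let $c_g$ be
the permutation $\sigma\mapsto g\sigma g^{-1}$ of $\Sigma$. Then $W$ acts on $F$
by
\[ w(\xi,\varphi)=(w\xi,\;c_{\bar w}\,\varphi\,w^{-1}). \]
Let $\Sigma_W$ be the set of all involutions $w\in W$ with $\bar w\in\Sigma$. An
element of $\Sigma_W$ with $\bar w=\sigma$ is determined by its restriction
$\Delta^-\to\Delta^+$, and this may be any bijection taking each $\Delta_z$ to
$\Delta_{\sigma z}$.

\begin{lemma}\label{lm:frames}
Let $u=(\xi,\varphi)$ and $v=(\eta,\psi)$ be frames over opposite points $x,y$.
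There is exactly one $w\in\Sigma_W$ with $wu=v$. Its image $\bar w$ is the
solution $\sigma\in\Sigma_{xy}$ of
\begin{equation}\label{eq:mid}
\sigma\,\varphi(\eta)\,\sigma=\psi(\xi).
\end{equation}
\end{lemma}
\begin{proof}
The statement is symmetric in $u$ and $v$, so let $x\in\Omega^+$. An element
$w\in\Sigma_W$ with $\bar w=\sigma$ maps $u$ to $v$ if and only if
\[ w\eta=\xi\qquad\mbox{and}\qquad w|_{\Delta^-}=\psi^{-1}c_\sigma\varphi. \]
The first condition forces $\sigma\in\Sigma_{xy}$. For every
$\sigma\in\Sigma_{xy}$, the bijection $\psi^{-1}c_\sigma\varphi$ carries
\[ \Delta_z\longrightarrow\Sigma_{xz}\longrightarrow\Sigma_{y,\sigma z}
\longrightarrow\Delta_{\sigma z}\qquad(z\in\Omega^-), \]
so the second condition defines exactly one $w\in\Sigma_W$ over $\sigma$. For
this $w$, the first condition is (\ref{eq:mid}). Both $\varphi(\eta)$ and
$\psi(\xi)$ lie in $\Sigma_{xy}$, and Lemma \ref{lm:mid} finishes the proof.
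\end{proof}

Thus $(W,F,\Sigma_W)$ is a sharp system. In order to obtain simple loops, we
pass to one half of it. Fix linear orderings of the three sets $\Delta^+$,
$\Delta^-$, $\Sigma$ of size $n\lambda$, so that every bijection between them has
a sign. Call the frame $(\xi,\varphi)$ \emph{even} if $\sgn\varphi=1$. An element
$w\in\Sigma_W$ multiplies the signs of all frames by the same factor
$\sgn(c_{\bar w})\sgn(w|_{\Delta^-})$. Let $\hat\Omega$ be the set of even
frames, let $\hat\Sigma$ be the set of those $w\in\Sigma_W$ for which this factor
is $1$, and put $\hat\Gamma=\langle\hat\Sigma\rangle$.

The groups $N^\pm$ preserve $\hat\Omega$, hence they normalize $\hat\Sigma$.
Every $\sigma\in\Sigma$ has a preimage $w\in\hat\Sigma$, and its preimages in
$\hat\Sigma$ are precisely the elements
\begin{equation}\label{eq:lifts}
\nu w\nu^{-1}=\nu\cdot(w\nu^{-1}w)\cdot w,\qquad \nu\in N^+.
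\end{equation}
If we identify $N^-$ with $N^+$ by means of $w$, they form a translate of the set
$\{(\nu,\nu^{-1})\}\subseteq N^+\times N^-$. Sets of this form were used as
sections of Bol loops in \cite{Nagy1}.

\begin{proposition}\label{pr:constr}
The triple $\hat\R=(\hat\Gamma,\hat\Omega,\hat\Sigma)$ is a sharp system of order
$|\Sigma|\,|N^+|$. If $Q$ is a loop of $\hat\R$, then every subsquare of $Q$ of
$2$-power order has order at most
\[ \frac{\mu(\R)}{|\Sigma|_2}\;|Q|_2. \]
\end{proposition}
\begin{proof}
The element of $\Sigma_W$ interchanging two opposite even frames lies in
$\hat\Sigma$, so $\hat\R$ is sharp by Lemma \ref{lm:frames}. Its order is
$|\hat\Sigma|=|\Sigma|\,|N^+|$.

Let $P$ be a $2$-subgroup of $\hat\Gamma$. Its image in $\Gamma$ contains at most
$\mu(\R)$ reflections. Fix $w\in P\cap\hat\Sigma$. If $\nu w\nu^{-1}\in P$ with
$\nu\in N^+$, then by (\ref{eq:lifts}), $\nu$ lies in the projection of
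$P\cap(N^+\times N^-)$ to $N^+$. This projection is a $2$-subgroup of $N^+$, so at
most $|N^+|_2$ elements of $P\cap\hat\Sigma$ lie over $\bar w$. Hence
$\mu(\hat\R)\leq\mu(\R)\,|N^+|_2$, and we apply Lemma \ref{lm:subsq}(i).
\end{proof}

We write $Q_\R$ for any loop of $\hat\R$; the choice of $e,e'$ will play no role.
As in \cite{Nagy1}, simplicity will follow from the transitivity of certain
normal subgroups.

\begin{lemma}\label{lm:base}
Let $n>1$ and let $X$ be a perfect subgroup of $\Gamma$ which is transitive on
each side of $\Omega$. If a subgroup $H$ of $W$ is normalized by $N^+\times N^-$
and $X\leq\bar H$, then $N^+\times N^-\leq H$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to show that the normal subgroup $H^+=H\cap N^+$ of
$N^+$ is all of $N^+$. It contains $h\nu h^{-1}\nu^{-1}$ whenever $\nu\in N^+$,
$h\in H$ and $\bar h\in X$. Since $X$ is perfect, $n\geq3$.

Let $x,y,z\in\Omega^+$ be distinct. Choose $h$ as above with $\bar hx=y$, and let
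$\nu$ be the product of a transposition of $\Delta_x$ and a transposition of
$\Delta_z$. Then $\kappa=h\nu h^{-1}\nu^{-1}\in H^+$ induces a transposition on
$\Delta_y$. If $c$ is a $3$-cycle in $\Delta_y$ through the two transposed
points, then $c=\kappa c\kappa^{-1}c^{-1}\in H^+$. As $N^+$ induces the full
symmetric group on $\Delta_y$ and $y$ was arbitrary, we get
$(A_\lambda)^n\leq H^+$.

Taking signs on the fibres identifies $N^+/(A_\lambda)^n$ with the space $E$ of
vectors of even weight in the permutation module over $\mathbb F_2$ with basis
$(\varepsilon_x)_{x\in\Omega^+}$. The image $E_0$ of $H^+$ contains $d+gd$ for all
$d\in E$ and $g\in X$. For fixed $x$, the map
$g\mapsto\varepsilon_x+\varepsilon_{gx}+E_0$ is therefore a homomorphism
$X\to E/E_0$. Its image spans $E/E_0$ because $X$ is transitive, and it is trivial
because $X$ is perfect. So $E_0=E$.
\end{proof}

\begin{theorem}\label{th:simple}
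Let $\R$ be an odd system of order $n>1$ and index $\lambda\geq3$. Let $R$ be the
subgroup of $\Gamma$ generated by all products $\sigma\sigma'$, where $\sigma$ and
$\sigma'$ lie in a common set $\Sigma_{xy}$. Assume that
\begin{enumerate}
\item[(S1)] $R$ has a perfect subgroup which is transitive on each side of
$\Omega$;
\item[(S2)] every $x\in\Omega$ has an opposite point $y$ such that distinct
elements of $\Sigma_{xy}$ induce distinct permutations of $\Omega$.
\end{enumerate}
Then the Bol loop $Q_\R$ is simple.
\end{theorem}
\begin{proof}
The image of $\hat\Gamma$ in $\Gamma$ is $\langle\Sigma\rangle\geq R$, so
$N^+\times N^-\leq\hat\Gamma$ by Lemma \ref{lm:base}. We denote by $w_{uv}$ the
reflection of $\hat\R$ interchanging the even frames $u,v$.

Let $\theta$ be a noninjective homomorphism from $Q_\R=\hat\Omega^+$ onto a loop.
Extend $\theta$ to $\hat\Omega^-$ by $\theta(\tau b)=\theta(b)$, and write
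$u\sim u'$ if $u,u'$ lie on the same side and $\theta(u)=\theta(u')$. The
reflection $w_{ae'}$ interchanges $\tau b$ with $ab$. Hence it permutes the
classes of $\sim$ in a way which depends only on $\theta(a)$, and $\theta(a)$ is
determined by any one pair of interchanged classes. Let $M\lhd\hat\Gamma$ be the
kernel of the action on the classes. We have shown that
\begin{equation}\label{eq:M}
w_{uv}w_{u'v}\in M\quad\mbox{whenever $u\sim u'$ and $v$ is opposite to $u$.}
\end{equation}

We claim that $M$ acts nontrivially on $\Delta$. Take $u\sim u'$ with
$u\neq u'$, and let $u$ lie over $x$. Choose $y$ as in (S2) and an even frame $v$
over $y$. The reflections $w=w_{uv}$ and $w'=w_{u'v}$ are distinct. If they acted
in the same way on $\Delta$, then $\bar w$ and $\bar w'$ would be elements of
$\Sigma_{xy}$ acting in the same way on $\Omega$. This would give
$\bar w=\bar w'$ and then $w=w'$. So $g=ww'\in M$ moves a point of $\Delta$.
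Conjugating $g$ by a reflection if necessary, we may assume that it moves a point
of $\Delta^+$.

Since $\lambda\geq3$ and $n>1$, the stabilizer in $N^+$ of a point of $\Delta^+$
fixes no other point of $\Delta^+$. Consequently, $g$ normalizes $N^+$ but does
not centralize it, and $M\cap N^+$ contains a commutator $\nu\neq1$. Pick
$\xi\in\Delta^+$ with $\xi'=\nu\xi\neq\xi$, say $\xi,\xi'\in\Delta_z$, and an even
frame $u_1=(\xi,\varphi)$. Then $u_2=\nu u_1=(\xi',\varphi)$ satisfies
$u_1\sim u_2$.

Let $z'\in\Omega^-$ and let $\sigma,\sigma'$ be distinct elements of
$\Sigma_{zz'}$. Pick $\eta\in\Delta_{z'}$. There is an even frame
$v_1=(\eta,\psi)$ with
\[ \psi(\xi)=\sigma\varphi(\eta)\sigma,\qquad
\psi(\xi')=\sigma'\varphi(\eta)\sigma'. \]
Indeed, the two prescribed values are distinct by Lemma \ref{lm:mid}, and the sign
of $\psi$ can be adjusted on another fibre. By Lemma \ref{lm:frames}, the images
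of $w_{u_1v_1}$ and $w_{u_2v_1}$ in $\Gamma$ are $\sigma$ and $\sigma'$. Hence
$\sigma\sigma'\in\bar M$ by (\ref{eq:M}). As $\bar M$ is normal in the transitive
group $\langle\Sigma\rangle$, it follows that $R\leq\bar M$.

Lemma \ref{lm:base} now gives $N^+\times N^-\leq M$. This subgroup is transitive
on the even frames over any point of $\Omega^+$, with $N^+$ acting on the first
component and $N^-$ on the second. Moreover, $\bar M$ is transitive on
$\Omega^+$. So $M$ is transitive on $Q_\R$, which means that $\theta$ is constant.
\end{proof}

\section{Some simple Bol loops without Sylow $2$-subloops}

It remains to find odd systems with $\mu(\R)<|\Sigma|_2$. Let $q\geq7$ be a prime
power with $q\equiv3\pmod4$, and put
\[ m=(q-1)/2,\qquad 2^a=(q+1)_2. \]
Then $m\geq3$ is odd. Let $L=PSL_2(q)$ act on the projective line $\mathbb P$, and
let $D$ be a dihedral group of order $2m$ acting trivially on $\mathbb P$. Let
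$J\subseteq L\times D$ consist of the involutions of $L\times1$ and the
involutions of $1\times D$. For $r\geq1$ we define $\R_{q,r}$ by
\[ \Gamma=(L\times D)^r\times\langle t\rangle,\qquad
\Omega^\pm=\mathbb P^{\times r}\times\{\pm\},\qquad
\Sigma=\{(s_1,\ldots,s_r)t\mid s_i\in J\}. \]
Here $(L\times D)^r$ acts coordinatewise on the Cartesian power
$\mathbb P^{\times r}$, and the involution $t$ changes the sign.

We use the following standard facts \cite[II.6, II.8]{Huppert}. The group $L$ is
simple and doubly transitive on $\mathbb P$, its point stabilizers have odd order
$qm$, and its Sylow $2$-subgroups are dihedral of order $2^a$.

\begin{lemma}\label{lm:psl}
The triple $\R_{q,r}$ is an odd reflection system of order $(q+1)^r$ and index
$m^r$. It satisfies (S1) and (S2), and $\mu(\R_{q,r})=(2^{a-1}+2)^r$.
\end{lemma}
\begin{proof}
Condition (R1) is clear. For $x,y\in\mathbb P$, put
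$J_{xy}=\{s\in J\mid sx=y\}$. The involutions of $L$ have no fixed point, so
$J_{xx}$ is the set of the $m$ involutions of $D$. If $x\neq y$, we may assume
$x=0$ and $y=\infty$. Then $J_{xy}$ consists of the $m$ maps $z\mapsto-c/z$, where
$c$ is a nonzero square. In both cases, the product of two elements of $J_{xy}$
has order dividing $m$. Each set $\Sigma_{xy}$ has the form
$(J_{x_1y_1}\times\cdots\times J_{x_ry_r})t$, hence the system is odd of index
$m^r$.

If $x_i\neq y_i$ for all $i$, then $\Sigma_{xy}\subseteq L^rt$, and this proves
(S2). Two elements of such a set which differ only in the $i$th coordinate
multiply to a nontrivial element of the $i$th copy of $L$. Since $R$ is normal in
$\Gamma$ and $L$ is simple, we get $L^r\leq R$, which proves (S1).

Finally, a Sylow $2$-subgroup of $\Gamma$ is a direct product of Sylow
$2$-subgroups of the factors. Those of $L$ contain $2^{a-1}+1$ involutions, and
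those of $D$ contain one.
\end{proof}

\begin{theorem}\label{th:main}
Let $q\equiv7\pmod8$ be a prime power, $r\geq1$ and $\R=\R_{q,r}$. Then $Q=Q_\R$
is a simple Bol loop, and every subsquare of $Q$ of $2$-power order has order at
most $(3/4)^r\,|Q|_2$. In particular, no loop isotopic to $Q$ has a Sylow
$2$-subloop. If $r\geq3k$, then every subloop of $2$-power order in such a loop has
index divisible by $2^k$.
\end{theorem}
\begin{proof}
The loop is simple by Lemma \ref{lm:psl} and Theorem \ref{th:simple}. We have
$|\Sigma|_2=2^{ar}$ and $a\geq3$, hence
\[ \frac{\mu(\R)}{|\Sigma|_2}=\left(\frac12+\frac{2}{2^a}\right)^r
\leq\left(\frac34\right)^r. \]
The bound follows from Proposition \ref{pr:constr}. Subloops of isotopes yield
subsquares of the same order, and $(3/4)^3<1/2$ gives the last assertion.
\end{proof}

By \cite{GZ,BS2} and Proposition \ref{pr:gloop}, these loops are not isotopic to
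Moufang loops, to Bruck loops or to G-loops. So they differ, even up to isotopy,
from the simple Bol loops of exponent $2$ in \cite{Nagy2,BS1} and from the exact
factorization loops of \cite{Nagy1}.

\medskip\noindent\textbf{Example I:} Take $q=7$ and $r=1$. The reflections come
from the $21$ involutions of $PSL_2(7)$ and the $3$ involutions of $S_3$, and a
$2$-subgroup contains at most $5+1$ of them. The simple Bol loop $Q$ has order
\[ 24\cdot 6^8/2=2^{10}3^9. \]
Its subsquares of $2$-power order have order at most $6\cdot2^7=768$, hence at most
$2^9$. We do not know the least order of a Bol loop without a Sylow $2$-subloop.

The system $\hat\R_{7,1}$ has exactly two conjugacy classes of reflections.
Indeed, $\Sigma$ consists of two classes of $\langle\Sigma\rangle$, and the
elements (\ref{eq:lifts}) are conjugate under $N^+\leq\hat\Gamma$. Thus Lemma
\ref{lm:subsq}(ii) does not extend from one class to two.

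\medskip\noindent\textbf{Example II:} Let $Q$ be the loop of Example I. The order of
a subloop of $Q\times Q^{k-1}$ is the product of the orders of its projection to $Q$
and its intersection with $Q^{k-1}$. By induction, subloops of $2$-power order in
$Q^k$ have order at most $2^{9k}$, whereas $|Q^k|_2=2^{10k}$. Hence the largest
$2$-subloop can fall short of the Sylow order by a fixed power of the order of the
loop, even if only the primes $2$ and $3$ divide this order.

\end{document}
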